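\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}

\def\KK{\mathbb{K}}
\def\PP{\mathcal{P}}
\def\FF{\mathcal{F}}
\def\CM{\mathit{ComMag}}
\def\PL{\mathit{preLie}}

\begin{document}

\title[The symmetrized pre-Lie product is magmatic]
{A short proof that the symmetrized pre-Lie product is magmatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a theorem of Bergeron and Loday, every identity of the operation
$x*y+y*x$ in pre-Lie algebras follows from commutativity. We prove this in
characteristic zero by moving the leaves of rooted forests. The same argument
shows that the hypothesis on the characteristic, absent from the original
statement, is necessary: in characteristic $p$ a first new identity appears in
arity $p+1$.
\end{abstract}

\maketitle

\section*{Introduction}

A bilinear product $x*y$ is called pre-Lie when $(x*y)*z-x*(y*z)$ is unchanged
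by the exchange of $y$ and $z$. Its symmetrization $x\#y:=x*y+y*x$ defines a
morphism of operads
$$\Phi\colon \CM\to\PL,$$
where $\CM$ is the free operad on one commutative binary operation. The main
theorem of Bergeron and Loday \cite{BL} asserts that $\Phi$ is injective. They
give two arguments, one by leading terms and one through dendriform and duplicial
algebras. Dotsenko proposed a Gr\"obner basis proof in \cite{D1}. In \cite{D2} he
reported a gap in it, and recovered the theorem, in characteristic zero, from his
solution of a conjecture of Chapoton \cite{C} on the structure of $\PL$.

We give a direct proof by induction on the arity $n$. Take a relation and expand
all its products into rooted trees, except for the outermost product of each
monomial. This gives a linear combination of forests made of two trees. By the
induction hypothesis, the coefficient of a forest does not change when a leaf is
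moved. It follows that all the coefficients are equal to one scalar $c$. Since a
tree has $n-1$ edges, the relation now reads $(n-1)c=0$. The only result that we
quote is the description of $\PL$ by rooted trees, due to Chapoton and Livernet
\cite{CL}.

The equation $(n-1)c=0$ also determines the fields over which the theorem holds.
No condition on the field is stated in \cite{BL}, but we show that in
characteristic $p>0$ the map $\Phi$ is injective only in arities $n\le p$. So
characteristic zero is the full generality in which the theorem is true.

\section{Prerequisite on commutative monomials}

We work over a field $\KK$, and the components of operads are indexed by nonempty
finite sets. The space $\CM[S]$ has a basis formed by the commutative
nonassociative monomials in which each element of $S$ occurs exactly once. For
$|S|\ge2$ such a monomial is a product $x\cdot y=y\cdot x$, and the unordered pair
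of its two factors is unique. Thus
\begin{equation}\label{eq:CM}
\CM[S]=\bigoplus_{\{I,J\}}\CM[I]\otimes\CM[J],
\end{equation}
where $\{I,J\}$ runs over the unordered partitions of $S$ into two nonempty parts.

\section{Pre-Lie algebras and rooted forests}

\subsection{Trees}
Let $\PP[S]$ be the vector space with basis the rooted trees on the vertex set
$S$. For trees $Y$ and $Z$ on disjoint sets, $Y*Z$ is the sum, over the vertices
$v$ of $Y$, of the trees obtained by making the root of $Z$ a child of $v$. By
\cite[Theorem 1.9]{CL}, whose proof is valid over any field, this product is
pre-Lie and identifies $\PL[S]$ with $\PP[S]$. We write $a$ for the tree whose
only vertex is $a$. Then $\Phi\colon\CM[S]\to\PP[S]$ is given by
$$\Phi(a)=a,\qquad \Phi(x\cdot y)=\Phi(x)\#\Phi(y).$$

\subsection{Forests}
By a \emph{forest} we always mean a disjoint union $Y\sqcup Z=Z\sqcup Y$ of
exactly two rooted trees. A \emph{leaf} of a tree or of a forest is a vertex which
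has a parent and no child. For $|S|\ge2$ the forests on $S$ form a basis of the
space
\begin{equation}\label{eq:F}
\FF[S]=\bigoplus_{\{I,J\}}\PP[I]\otimes\PP[J].
\end{equation}
We extend $\sqcup$ bilinearly and define a linear map
$$\Theta\colon\CM[S]\to\FF[S],\qquad \Theta(x\cdot y):=\Phi(x)\sqcup\Phi(y).$$

Deleting an edge $e$ from a tree $T$ leaves a forest $T\setminus e$, whose second
root is the vertex which has lost its parent. The element $Y\#Z$ is the sum, with
coefficients $1$, of the trees from which $Y\sqcup Z$ can be obtained in this way.
Writing $\langle f,X\rangle$ for the coefficient of $X$ in $f$, we get, for
$u\in\CM[S]$,
\begin{equation}\label{eq:cut}
\langle\Phi(u),T\rangle=\sum_{e\text{ edge of }T}\langle\Theta(u),T\setminus e\rangle .
\end{equation}

\section{Pruning the symmetrized product}\label{sec:main}

\begin{thm}\label{thm:main}
If $\KK$ has characteristic zero, then $\Phi\colon\CM\to\PL$ is injective. If
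$\KK$ has characteristic $p>0$, then $\Phi$ is injective in arities $n\le p$.
\end{thm}

\begin{proof}
{\bf Plan of the proof.} We use induction on $n=|S|$, the cases $n=1,2$ being
clear. Let $n\ge3$, assume that $\Phi$ is injective in arities less than $n$, and
let $u\in\CM[S]$ satisfy $\Phi(u)=0$. For a forest $F$ on $S$ put
$c(F):=\langle\Theta(u),F\rangle$. We show in turn that

-- step 1: $c(F)$ does not change when a leaf of $F$ is given another parent;

-- step 2: $c(F)$ does not depend on $F$;

-- step 3: $u=0$.

\medskip

{\bf Step 1.} Fix $a\in S$ and let $v\in S\setminus\{a\}$. Let $\partial_v$ be the
linear map which erases $a$ from a tree or a forest in which $a$ is a leaf with
parent $v$, and which sends all other trees and forests to $0$. Let $Y,Z$ be trees
on disjoint subsets of $S$, where $Y$ contains $a$ and $Y\ne a$. In a term of
$Y\#Z$, the vertex $a$ is a leaf with parent $v$ exactly when it is so in $Y$ and
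$Z$ has not been grafted on $a$. Hence
\begin{equation}\label{eq:d1}
\partial_v(Y\#Z)=(\partial_vY)\#Z .
\end{equation}
For the one-vertex tree $a$ we have instead
\begin{equation}\label{eq:d2}
\partial_v(a\#Z)=
\begin{cases}Z&\text{if $v$ is a vertex of $Z$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We use the same rules to define $\partial_v$ recursively on the monomials of arity
at least $2$ which contain $a$, and we extend it linearly. That is,
$\partial_v(x\cdot y):=(\partial_vx)\cdot y$ if $x$ contains $a$ and $x\neq a$,
while $\partial_v(a\cdot y)$ is $y$ if $y$ contains $v$, and $0$ otherwise. By
\eqref{eq:d1}, \eqref{eq:d2} and induction on the monomial,
$$\Phi\,\partial_v=\partial_v\,\Phi .$$
In particular $\Phi(\partial_vu)=0$. Since $\partial_vu$ has arity $n-1$, we get
$\partial_vu=0$.

Now we evaluate $\Theta\,\partial_v-\partial_v\,\Theta$ on the monomials of
$\CM[S]$. On $x\cdot y$, where $x$ contains $a$ and $x\ne a$, it vanishes, both
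terms being $(\partial_v\Phi(x))\sqcup\Phi(y)$. On $a\cdot y$ it gives
$\Theta(y)$, because $y$ contains $v$ and $\partial_v(a\sqcup\Phi(y))=0$. In both
cases the result is independent of $v$. As $\partial_vu=0$, it follows that
$\partial_v\Theta(u)$ is independent of $v$. But the coefficient of a forest $F'$
in $\partial_v\Theta(u)$ is $c(F)$, where $F$ is $F'$ with the leaf $a$ attached
to $v$. Since $a$ was arbitrary, step 1 is proved.

\medskip

{\bf Step 2.} Let $F$ have roots $r$ and $s$. If some non-root vertex is not a
child of $r$, then some leaf is not a child of $r$: take that vertex or a leaf
descending from it. Moving this leaf to $r$ increases the number of children of
$r$. By repeating this we reach the forest with roots $r,s$ in which all the other
vertices are children of $r$. By step 1, $c(F)$ therefore depends only on the set
of roots of $F$, and we denote it by $c\{r,s\}$.

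Let $r,r',s$ be distinct, and choose a tree $Z$ on $S\setminus\{r,r'\}$ with root
$s$. The only monomial on $\{r,r'\}$ is $r\cdot r'$, and
$\Phi(r\cdot r')=r*r'+r'*r$. So the forests $(r*r')\sqcup Z$ and $(r'*r)\sqcup Z$
have the same coefficient in $\Theta(u)$, that is $c\{r,s\}=c\{r',s\}$. Changing
one root at a time, we see that all the $c(F)$ are equal to one scalar $c$.

\medskip

{\bf Step 3.} A tree on $S$ has $n-1$ edges, so \eqref{eq:cut} gives
$$0=(n-1)\,c .$$
By hypothesis $n-1\neq0$ in $\KK$, whence $c=0$ and $\Theta(u)=0$. With respect to
\eqref{eq:CM} and \eqref{eq:F}, the map $\Theta$ is the direct sum of the maps
$\Phi\otimes\Phi$, which are injective by the induction hypothesis. Therefore
$u=0$.
\end{proof}

\section{Comparison with positive characteristic}

In characteristic $2$ the operation $\#$ is the commutator of $*$, so it satisfies
the Jacobi identity. Step 3 tells us where to find a relation in every positive
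characteristic.

\begin{thm}\label{thm:p}
Let $\KK$ have characteristic $p>0$. The kernel of $\Phi$ has dimension one in
arity $p+1$, and it is nonzero in every higher arity.
\end{thm}

\begin{proof}
Put $E_{\{a\}}:=a$ and define recursively
$$W_S:=\sum_{\{I,J\}}E_I\cdot E_J\quad(2\le|S|\le p+1),\qquad
E_S:=\frac{W_S}{|S|-1}\quad(2\le|S|\le p),$$
the sum being over the partitions of $S$ as in \eqref{eq:CM}. Let $R_S$ be the sum
of all the rooted trees on $S$. If $\Phi(E_I)=R_I$ for all nonempty
$I\subsetneq S$, then $\Theta(W_S)$ is the sum of all the forests on $S$, and
\eqref{eq:cut} gives
$$\Phi(W_S)=(|S|-1)\,R_S .$$
By induction, $\Phi(E_S)=R_S$ for $|S|\le p$. For $|S|=p+1$ we obtain
$\Phi(W_S)=0$, while $W_S\ne0$ because $\Theta(W_S)\neq0$.

Conversely, let $|S|=p+1$ and $\Phi(u)=0$. By Theorem \ref{thm:main}, $\Phi$ is
injective in lower arities. So steps 1 and 2 apply to $u$ and give
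$\Theta(u)=c\,\Theta(W_S)$, and $\Theta$ is injective as in step 3. Hence
$u=c\,W_S$. Finally, multiplying $W_S$ successively by new variables gives a
nonzero element of the kernel in each higher arity.
\end{proof}

\subsection{Examples}
For $p=2$ the relation $\Phi(W_S)=0$ is the Jacobi identity. For $p=3$ it says
that, on four given variables, the sum of the twelve monomials of the shape
$((x\#y)\#z)\#t$ equals the sum of the three monomials of the shape
$(x\#y)\#(z\#t)$. This can be checked by hand. A rooted tree on four vertices has
coefficients $4$ and $1$ in these two sums if its underlying graph is a path, and
$6$ and $0$ if it is a star.

\section{Comparison with the earlier proofs}

\subsection{The arguments of Bergeron and Loday}
Like the first proof in \cite{BL}, ours uses rooted trees and an induction based
on \eqref{eq:CM}. That proof replaces $*$ by grafting on the root alone, by means
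of a filtration. It then selects a family of trees in bijection with the monomials
and establishes a triangularity property. The second proof deduces from the theory
of generalized bialgebras that the operation $x\prec y-x\succ y$ is magmatic in
duplicial algebras, and transfers this fact to dendriform algebras.

Neither the replacement nor the transfer refers to the characteristic, and both
fail in characteristic $2$. Indeed, the three monomials of arity $3$ then remain
independent for symmetrized grafting on the root, but not for $\#$. Likewise
$x\prec y-x\succ y$ becomes associative in dendriform algebras, but not in
duplicial ones. So these two reductions require more justification than is given
in the arXiv version of \cite{BL}. We use neither of them.

\subsection{The proof of Dotsenko}
The proof in \cite{D2} presents $\PL$ in terms of the bracket and of $\#$, and
filters it as a bimodule over the operad $\mathit{Lie}$. The associated graded
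bimodule yields a surjection $\mathit{Lie}\circ\mathcal{T}(\mathit{CycLie})\to\PL$,
where $\mathcal{T}(\mathit{CycLie})$ is the free operad on the cyclic Lie elements.
This surjection is bijective by a computation of dimensions from \cite{C}. One
obtains in this way a description of the whole of $\PL$, which our argument does
not provide. For the injectivity of $\Phi$, Section \ref{sec:main} shows that no
change of presentation, filtration or dimension count is needed.

\subsection{Pruning operators}
Erasing a leaf is a classical operation on rooted trees. The maps $\partial_v$ are
labelled versions of the pruning operator, whose commutation relation with the
growth operator was studied by Hoffman \cite{H}. Lowering the degree of an
identity by a formal derivative is also a standard device in the theory of
polynomial identities. The equality $\sum_{\{I,J\}}R_I\#R_J=(|S|-1)R_S$ behind
Theorem \ref{thm:p} is the familiar count of labelled trees with a marked edge.

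\end{document}
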